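\documentclass[prd,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}

\title{Binding of the $1^{++}$ $B\bar B^{*}$ Molecule for Arbitrary Couplings in the One-Boson Exchange Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One-boson exchange calculations find an isoscalar $1^{++}$ $B\bar B^{*}/\bar BB^{*}$ molecule for particular values of the poorly known $\eta$, $\sigma$, $\rho$ and $\omega$ couplings. We prove that in the static model it exists for all values of these couplings, and survives the addition of any number of heavier bosons of any spin. The proof uses an S-D mixed state in which every exchange is attractive. With monopole form factors and pion coupling $g\ge0.57$, the molecule is bound for every pion cutoff $\Lambda\ge0.8$ GeV. Its binding energy is at least 11 MeV for $\Lambda\ge1.0$ GeV and at least 35 MeV for $\Lambda\ge1.2$ GeV. It is also bound if the form factors are replaced by an arbitrary interaction inside 0.47 fm. Neither the X(3872) nor flavor independence of the short range force is used. Coupling independent bounds follow as well for the isoscalar $D\bar D^{*}$ and $C=B=1$ systems. We show that no such bound is possible for $DD^{*}$, $BB^{*}$, the $C=-B=1$ system or the isovector meson-antimeson systems.
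\end{abstract}

\maketitle

\section{Introduction}

Two heavy mesons may be bound by light meson exchange, like the nucleons in the deuteron \cite{VO,Tornqvist}. A leading candidate is the isoscalar $1^{++}$ $B\bar B^{*}/\bar BB^{*}$ state, called $X_b$. Pion exchange binds it for suitable cutoffs \cite{Tornqvist,TC}, but heavier exchanges are of comparable size and are much less well known.

Ding, Liu and Yan \cite{DLY} added $\eta$, $\sigma$, $\rho$ and $\omega$ exchange and solved the coupled equations for six pseudoscalar-vector (PV) systems, with two sets of couplings. They concluded that the heavier bosons leave the pion exchange picture qualitatively unchanged, that $X_b$ should exist, and that a $DD^{*}$ bound state should not. The $T_{cc}^+$ was later observed just below the $DD^{*}$ threshold \cite{LHCb}. One would therefore like to know which conclusions of the model are independent of its couplings.

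Later predictions of $X_b$ rest on further input. Many calibrate the short range force on the X(3872) and carry it to the bottom sector. This has been done with contact interactions \cite{NPV,Guo}, in the one-boson exchange (OBE) model \cite{Liu}, and recently with dynamical pions \cite{Chen}. Baru et al. argued that such a transfer has no controlled uncertainty in effective field theory \cite{Baru}. Zhang et al. \cite{Zhang} avoid it by fitting a contact term to the $\chi_{b1}$ spectrum, and obtain a state bound by about 90 MeV. The other Born-Oppenheimer calculations that they review give binding energies down to about 1 MeV. All these results refer to chosen or fitted short range interactions. To our knowledge, no bound valid for all couplings has been given.

In this work we derive such a bound. The closest earlier idea comes from the nucleon-antinucleon system, where the isoscalar central and tensor forces of the different mesons are known to add coherently \cite{BDR}. Coherence does not settle the question, because the spin-spin forces of pseudoscalar and vector exchange have opposite signs. In particular, the ``$\delta$ function'' term of vector exchange is repulsive in the $1^{++}$ channel. We show that a D wave admixture of a few percent outweighs this repulsion for each boson separately, while pion exchange still binds the same trial state. A variational estimate with a conservative treatment of short distances was made for $BB^{*}$ by Manohar and Wise \cite{MW}.

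Section II defines the model and section III lists the inputs. The sign of an arbitrary exchange is obtained in section IV. Section V contains the bounds for $X_b$, and section VI treats the other PV systems. Section VII discusses the results and their limits. The angular matrix elements are derived in the Appendix. All our numbers are values of the closed expressions displayed in the text.

\section{The formalism of the static one-boson exchange model}

The bosons couple to the light quark and antiquark, with Pauli spin matrices $\bm\sigma_1$ and $\bm\sigma_2$. We take the exchange potentials in the static limit, and keep the kinetic energy and the vector-pseudoscalar mass splitting $\Delta$. The potential has the operator structure of Ref.~\cite{Liu}. It is that of Ref.~\cite{DLY} without the spin-orbit and spin independent $\mathbf q^2/m_q^2$ terms. The recoil prescription of those papers is treated in section V\,B.

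A boson of spin $J$ and mass $m$ is described by a symmetric, traceless and transverse tensor. Let $v$ be the four-velocity of the heavy meson. A static vertex is at most linear in $\bm\sigma$, which leaves the following possibilities.
\begin{enumerate}
\item Natural parity ($\sigma,\rho,\omega,a_0,f_2,\dots$): the electric vertex $v^J$ and the magnetic vertex $v^{J-1}(\bm\sigma\times\mathbf q)$.
\item Unnatural parity ($\pi,\eta,b_1,a_1,\dots$): the vertices $(\bm\sigma\cdot\mathbf q)\,v^J$ and $v^{J-1}\bm\sigma$.
\end{enumerate}
Each vertex has the tensor form $v^{J-k}a^k$, with $k=0$ or 1 and $a$ a spatial vector. The numerator of the propagator is the traceless symmetric projector built from $P_{\mu\nu}=-g_{\mu\nu}+q_\mu q_\nu/m^2$. At $q_0=0$ we have $vPv=-1$ and $vPa=0$. The potential between two mesons is therefore a non-negative multiple of
\[
-(-1)^{J-k}\,\frac{(a_1Pa_2)^k}{\mathbf q^2+m^2},
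\]
times $(\bm\sigma_1\cdot\mathbf q)(\bm\sigma_2\cdot\mathbf q)$ for the third vertex. The multiple is a squared coupling times the squared norm of a traceless Cartesian tensor. Vertices with different $k$ do not interfere.

The antimeson vertex follows from $v\to-v$. This cancels the sign $(-1)^{J-k}$. The magnetic vertex acquires one more sign, since the covariant cross product contains another $v$. An isovector boson also carries the factor $\sum_a\tau^a\otimes(\tau^a)^T$, which equals $+3$ for $I=0$. For $J\le1$ these are the usual $G$-parity signs.

We need only states with total light spin $j=1$, where $\bm\sigma_1\cdot\bm\sigma_2=1$. For any finite set of bosons the $I=0$ meson-antimeson potential is then
\begin{equation}\label{Vq}
V(\mathbf q)=\sum_i\tilde h_i(q)\Big[-c_i^C-c_i^P(\bm\sigma_1\cdot\mathbf q)(\bm\sigma_2\cdot\mathbf q)+c_i^M(\bm\sigma_1\times\mathbf q)\cdot(\bm\sigma_2\times\mathbf q)\Big],
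\qquad c_i^{C},c_i^P,c_i^M\ge0 .
\end{equation}
Here $c_i^P=0$ for natural parity and $c_i^M=0$ for unnatural parity. With a monopole form factor at each vertex,
\begin{equation}\label{ff}
\tilde h_i(q)=\frac1{q^2+m_i^2}\left(\frac{\Lambda_i^2-m_i^2}{\Lambda_i^2+q^2}\right)^2,\qquad \Lambda_i>m_i>0 ,
\end{equation}
where now $q=|\mathbf q|$. Each boson may have its own cutoff. Let $h(r)$ be the Fourier transform of $\tilde h$, and let $h_T=h''-h'/r$. The three structures in Eq.~(\ref{Vq}) become
\begin{equation}\label{Vr}
V^C=-h,\qquad V^P=\tfrac13\big(\nabla^2h+S_{12}h_T\big),\qquad V^M=\tfrac13\big(-2\nabla^2h+S_{12}h_T\big),
\end{equation}
with $S_{12}=3(\bm\sigma_1\cdot\hat{\mathbf r})(\bm\sigma_2\cdot\hat{\mathbf r})-\bm\sigma_1\cdot\bm\sigma_2$. The ``$\delta$ function'' terms are contained in $\nabla^2h$.

The $1^{++}$ channels are $B\bar B^{*}(^3S_1)$, $B\bar B^{*}(^3D_1)$ and $B^{*}\bar B^{*}(^5D_1)$. All have $j=1$, and the Appendix shows that
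\begin{equation}\label{S12}
S_{12}=2-6\,\mathbf n\mathbf n^T=
\begin{pmatrix}0&-\sqrt2&-\sqrt6\\-\sqrt2&1&-\sqrt3\\-\sqrt6&-\sqrt3&-1\end{pmatrix},
\qquad \mathbf n=\Big(\tfrac1{\sqrt3},\tfrac1{\sqrt6},\tfrac1{\sqrt2}\Big)^T .
\end{equation}
For reduced radial wavefunctions $\mathbf u=(u_1,u_2,u_3)^T$, the energy measured from the $B\bar B^{*}$ threshold is
\begin{equation}\label{E}
\mathcal E[\mathbf u]=\int_0^\infty dr\left[\frac{u_1'^2+u_2'^2+6u_2^2/r^2}{M}+\frac{u_3'^2+6u_3^2/r^2}{m_{B^*}}+\Delta\,u_3^2+\mathbf u^TV\mathbf u\right],
\end{equation}
where $M$ is twice the $B\bar B^{*}$ reduced mass. The potential is bounded and vanishes at infinity, so the continuum starts at zero. A normalized state with $\mathcal E<0$ therefore implies a bound state with binding energy $\varepsilon\ge-\mathcal E$. In upper bounds on $\mathcal E$ we may replace $m_{B^*}$ by the smaller mass $M$.

\section{Meson parameters and the pion coupling}

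The only coupling that enters our bounds is
\begin{equation}\label{pion}
c_\pi^P=\frac{3g^2}{4f_\pi^2}=24\pi\kappa g^2,\qquad \kappa\equiv\frac1{32\pi f_\pi^2}=1.1701\ {\rm GeV}^{-2},
\end{equation}
with $f_\pi=92.2$ MeV. We work in the isospin limit with $m_\pi=138$ MeV, $M=5.30$ GeV and $\Delta=45.5$ MeV.

The $D^{*}$ width gives $g=0.570(6)$ \cite{BaBar}. Lattice QCD gives $0.56(3)(7)$ at the $b$ quark mass \cite{Flynn} and $0.492(29)$ in the static limit \cite{ALPHA}. The quark model coupling of Ref.~\cite{DLY} corresponds to $g=\frac35g_{\pi NN}f_\pi/m_N\simeq0.81$. We quote results for $g=0.50$, $0.57$ and $0.80$. All of them improve as $g$ increases. The other coefficients in Eq.~(\ref{Vq}) are left free.

\section{Attraction from the exchange of an arbitrary boson}

Consider the normalized trial state
\begin{equation}\label{trial}
\mathbf u(r)=\sqrt{b^3/2}\;r\,e^{-br/2}\,\bm\chi,\qquad
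\bm\chi=\Big(\sqrt{1-P_D},\ \tfrac12\sqrt{P_D},\ \tfrac{\sqrt3}2\sqrt{P_D}\Big)^T ,
\end{equation}
with D wave probability $P_D$. From Eq.~(\ref{S12}),
\begin{equation}\label{s}
s\equiv-\bm\chi^TS_{12}\bm\chi=4\sqrt{2P_D(1-P_D)}+2P_D\ge0 .
\end{equation}
We have $\int|\mathbf u'|^2dr=b^2/4$ and $\langle r^{-2}\rangle=b^2/2$. The terms of Eq.~(\ref{E}) without $V$ thus add up to at most
\begin{equation}\label{T}
T=\frac{b^2}{M}\Big(\frac14+3P_D\Big)+\frac34P_D\Delta .
\end{equation}

All the exchanges can be reduced to a single kernel, by the identity
\begin{equation}\label{rep}
\tilde h_i(q)=\int_{m_i}^{\Lambda_i}d\mu\;\frac{4\mu\,(\mu^2-m_i^2)}{(q^2+\mu^2)^3}.
\end{equation}
To check it, note that both sides vanish at $\Lambda_i=m_i$ and have the same derivative in $\Lambda_i$. The weight $4\mu(\mu^2-m_i^2)$ is non-negative. For the kernel $(q^2+\mu^2)^{-3}$,
\begin{equation}\label{kernel}
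h=\frac{(1+\mu r)e^{-\mu r}}{32\pi\mu^3},\qquad
\nabla^2h=\frac{(\mu r-3)e^{-\mu r}}{32\pi\mu},\qquad
h_T=\frac{\mu r\,e^{-\mu r}}{32\pi\mu}.
\end{equation}
In the trial state $\langle e^{-\mu r}\rangle=b^3/(b+\mu)^3$ and $\langle re^{-\mu r}\rangle=3b^3/(b+\mu)^4$. Inserting these into Eq.~(\ref{Vr}) gives
\begin{equation}\label{signs}
\langle V^C\rangle_\mu=-\frac{b^3(b+4\mu)}{32\pi\mu^3(b+\mu)^4},\qquad
\langle V^P\rangle_\mu=-\frac{b^3(b+s\mu)}{32\pi\mu(b+\mu)^4},\qquad
\langle V^M\rangle_\mu=-\frac{b^3(s\mu-2b)}{32\pi\mu(b+\mu)^4}.
\end{equation}
The first two are always negative. Hence every term of type $C$ or $P$ is attractive, for all masses and cutoffs. In the magnetic term the tensor force, proportional to $s\mu$, competes with the spin-spin repulsion, proportional to $2b$. The tensor force prevails in each of the following cases.

\begin{enumerate}
\item[(a)] \emph{The boson has $m_i\ge2b/s$.} Then $\langle V^M\rangle_\mu\le0$ throughout the range of Eq.~(\ref{rep}).

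\item[(b)] \emph{The mass is arbitrary, $P_D=1/9$, and $\Lambda_i\ge2b$.} Now $s=2$, and the magnetic term is a negative multiple of $\int_0^{\Lambda_i}\phi(\mu)f(\mu)d\mu$, where
\[
\phi(\mu)=\max\big(0,\,1-m_i^2/\mu^2\big),\qquad f(\mu)=\frac{\mu^2(\mu-b)}{(b+\mu)^4}.
\]
The function $\phi$ is non-decreasing, and $f$ changes from negative to positive at $\mu=b$. Thus $[\phi(\mu)-\phi(b)]f(\mu)\ge0$, and
\begin{equation}
\int_0^{\Lambda_i}\phi f\,d\mu\ \ge\ \phi(b)\int_0^{\Lambda_i}f\,d\mu\ \ge\ \phi(b)\int_0^{2b}f\,d\mu=\phi(b)\Big(\ln3-\frac{88}{81}\Big)\ \ge\ 0 .
\end{equation}
\end{enumerate}

If every magnetically coupled boson satisfies (a) or (b), all bosons other than the pion may be dropped from an upper bound on the energy, however large their couplings are.

\section{The $1^{++}$ $B\bar B^{*}/\bar BB^{*}$ hadronic molecule}

\subsection{Monopole form factors}

Let the pion cutoff satisfy $\Lambda_\pi\ge\Lambda$. The part $\mu>\Lambda$ of Eq.~(\ref{rep}) is attractive and can be dropped too. Equations (\ref{pion}), (\ref{rep}) and (\ref{signs}) then give our main result,
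\begin{equation}\label{main}
\varepsilon\ \ge\ g^2W-T,\qquad
W=3\kappa b^3\int_{m_\pi}^{\Lambda}d\mu\,\frac{(\mu^2-m_\pi^2)(b+s\mu)}{(b+\mu)^4}.
\end{equation}
Whenever the right-hand side is positive, the molecule exists for all couplings of the other bosons. The substitution $z=\mu/(b+\mu)$ gives
\begin{align}
W&=3\kappa b^3\Big[G\Big(\frac{\Lambda}{b+\Lambda}\Big)-G\Big(\frac{m_\pi}{b+m_\pi}\Big)\Big],\nonumber\\
G(z)&=\frac{z^3}3-s\Big[\ln(1-z)+z+\frac{z^2}2+\frac{z^3}3\Big]+\frac{m_\pi^2}{b^2}\Big[\frac{(1-z)^3}3-s\Big(\frac{z^2}2-\frac{z^3}3\Big)\Big].\label{G}
\end{align}

The lightest meson with a magnetic coupling is the $\rho$. Case (a) therefore covers the physical mesons if $2b/s\le0.77$ GeV. Table \ref{t1} lists trial states that obey this condition, with the resulting bounds.

\begin{table}[h]
\begin{tabular}{|c|ccc|cc|ccc|}\hline\hline
&&&&&&\multicolumn{3}{c|}{lower bound on $\varepsilon$ (MeV)}\\
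$\Lambda$ (GeV)&$P_D$&$s$&$b$ (GeV)&$T$ (MeV)&$W$ (MeV)&$g=0.50$&$g=0.57$&$g=0.80$\\\hline
0.8&1/33&34/33&0.39&10.82&38.6&---&1.7&13\\
0.9&1/33&34/33&0.39&10.82&46.4&0.7&4.2&18\\
1.0&1/19&26/19&0.52&22.61&104.6&3.5&11&44\\
1.2&1/9&2&0.77&69.05&321.0&11&35&136\\
1.5&1/9&2&0.77&69.05&469.7&48&83&231\\\hline\hline
\end{tabular}
\caption{\label{t1}Lower bounds on the $X_b$ binding energy from Eq.~(\ref{main}). Each row holds for all $\Lambda_\pi\ge\Lambda$ and for all couplings and cutoffs of the other bosons, provided that those with a magnetic coupling have $m_i\ge0.77$ GeV. $T$ is rounded up, and $W$ and the bounds are rounded down. The dash means that the trial state gives no conclusion.}
\end{table}

For $g\ge0.57$ the table covers the whole range $0.8$--$1.5$ GeV that Ref.~\cite{DLY} takes from the nucleon-nucleon interaction, and all larger cutoffs.

Case (b) removes the condition on the masses. Suppose that all cutoffs are at least $\Lambda$, and take $P_D=1/9$, $b=\Lambda/2$. The integrand of $W$ is negative for $\mu<m_\pi$, so extending the integral down to zero only weakens the bound. We obtain
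\begin{equation}\label{closed}
\varepsilon\ \ge\ \kappa g^2\Lambda\left[\Big(\frac34\ln3-\frac{19}{27}\Big)\Lambda^2-\frac{23}{27}m_\pi^2\right]-\frac{7\Lambda^2}{48M}-\frac{\Delta}{12}.
\end{equation}
This is positive at $\Lambda=0.9$ GeV for $g=0.57$, and at $\Lambda=1.05$ GeV for $g=0.50$.

\subsection{Other versions of the model}

\emph{Two channels with recoil.} References \cite{DLY,Liu} omit the $B^{*}\bar B^{*}$ channel. In that case we take $\bm\chi=(5,\sqrt2,0)^T/\sqrt{27}$ and $b=0.25$ GeV. This state has $P_D=2/27$ and $s=2/3$, so that $2b/s=0.75$ GeV. Equation (\ref{signs}) still holds, and the term with $\Delta$ is absent from $T$.

The recoil prescription $q_0=\Delta$ in the spin dependent terms replaces $\mu$ by $\sqrt{\mu^2-\Delta^2}$ in Eq.~(\ref{signs}), with the weight in Eq.~(\ref{rep}) unchanged. For $\mu\ge0.77$ GeV this stays above 0.75 GeV, so case (a) applies. The pion attraction increases, since $|\langle V^P\rangle_\mu|$ is a decreasing function of $\mu$. Equation (\ref{main}) therefore holds with $T=5.57$ MeV, and with $W=13.2$ MeV at $\Lambda=0.8$ GeV and $W=17.4$ MeV at $\Lambda=1.0$ GeV. The two channel model binds for all heavier boson couplings if $g\ge0.66$ and $\Lambda_\pi\ge0.8$ GeV, or if $g\ge0.57$ and $\Lambda_\pi\ge1.0$ GeV. The first region contains the pion parameters of Ref.~\cite{DLY}, and the second contains the central values of Ref.~\cite{Liu}.

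\emph{Removal of the ``$\delta$ function'' terms.} We return to three channels. Removing these terms replaces $\nabla^2h_i$ by
\[
m_i^2h_i=\nabla^2h_i+\frac{(\Lambda_i^2-m_i^2)^2}{8\pi\Lambda_i}e^{-\Lambda_ir}.
\]
This lowers $V^M$, so case (b) remains valid. For $s=2$ and $\mu\ge m_i$, Eq.~(\ref{kernel}) now gives
\begin{equation}
\langle V^P\rangle_\mu=\frac{b^3}{96\pi\mu(b+\mu)^4}\Big[\frac{m_i^2}{\mu^2}(b+4\mu)-6\mu\Big]\le\frac{b^3(b-2\mu)}{96\pi\mu(b+\mu)^4}.
\end{equation}
Take $\Lambda=2b=1.2$ GeV. Every boson heavier than 0.3 GeV is then attractive, and so is the part $\mu>\Lambda$ of pion exchange. The rest of the pion term rises by at most $\kappa g^2\Lambda^3/27$. For $g=0.57$ this is 24.4 MeV, whereas Eq.~(\ref{closed}) gives 28.1 MeV. Hence $\varepsilon>3$ MeV if $g\ge0.57$ and all cutoffs are at least 1.2 GeV. By linearity the same holds when any fraction of each term is removed.

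\subsection{Arbitrary short distance interaction}

We now drop the form factors. For $r>R$ let the potential be that of pointlike exchanges,
\begin{equation}
h=\frac{e^{-mr}}{4\pi r},\qquad\nabla^2h=m^2h,\qquad h_T=\Big(m^2+\frac{3m}r+\frac3{r^2}\Big)h .
\end{equation}
Inside $R$ we allow any Hermitian interaction, local or not, including a hard core. We require only that it does not act on wavefunctions vanishing for $r\le R$, that the Hamiltonian is bounded below, and that the continuum still starts at zero. All trial states below vanish for $r\le R$.

\emph{The least favorable case.} Fix the unnatural parity exchanges. We claim that, among all cores and all natural parity couplings, the lowest energy is highest for a hard core with no natural parity exchange.

Let $\mathcal E_0$ be the energy functional of that case. Its tensor coefficient is non-negative. By Eq.~(\ref{S12}), its potential term depends on $\mathbf u$ only through $|\mathbf u|^2$ and a non-positive multiple of $(\mathbf n\cdot\mathbf u)^2$. Given any $\mathbf u$, first replace each $u_k$ by $|u_k|$. Then replace $(u_1,u_2)$ by $(\max(u_1,u_2),\min(u_1,u_2))$ at each $r$. Both steps preserve $|\mathbf u|^2$, $u_3^2$ and the radial kinetic energy. Neither raises the centrifugal energy, and neither lowers $(\mathbf n\cdot\mathbf u)^2$, since $n_1>n_2>0$ and $n_3>0$. Thus $\mathcal E_0$ does not increase. The new state has $u_1\ge u_2\ge0$ and $u_3\ge0$, so
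\begin{equation}
-\mathbf u^TS_{12}\mathbf u=u_2(2\sqrt2u_1-u_2)+u_3(u_3+2\sqrt6u_1+2\sqrt3u_2)\ge0 .
\end{equation}
Every $V^C$ and $V^M$ then has a non-positive expectation value at each $r$. The full energy of the new state is at most $\mathcal E_0[\mathbf u]$, which proves the claim. In particular, $\sigma$, $\rho$ and $\omega$ exchange can never reduce the binding below the exact value for $\pi$ and $\eta$ exchange with a hard core.

\emph{An explicit radius.} Suppose that the unnatural parity bosons other than the pion have $m_i\ge1/R$. With $y=R/r\in(0,1]$, take
\begin{equation}
\mathbf u=\Big(u,\ \tfrac1{\sqrt2}w,\ \sqrt{\tfrac32}\,w\Big)^T,\qquad u=1-y^2,\qquad w=2y^2(1-y).
\end{equation}
This tends to a constant at infinity. Cutting it off linearly between $r=L$ and $2L$ makes it normalizable and changes $\mathcal E$ by $O(1/L)$. It is therefore enough to show that $\mathcal E[\mathbf u]<0$. Define $Q=|\mathbf u|^2=u^2+2w^2$ and $N=-\mathbf u^TS_{12}\mathbf u=8uw+4w^2\ge0$. Then
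\begin{equation}\label{ints}
\int_0^1Q\,dy=\frac{64}{105},\qquad\int_0^1N\,dy=\frac{100}{105},\qquad\int_0^1yN\,dy=\frac{18}{35},\qquad\int_0^1\frac Ny\,dy=\frac{32}{15}.
\end{equation}

The terms $V^C$ and $V^M$ are attractive because $N\ge0$. For a term $V^P$ other than the pion, $h_T\ge m^2h$ gives
\begin{equation}\label{eta}
\int_R^\infty\mathbf u^TV^P\mathbf u\,dr\le-\frac{m^2}{3R}\int_0^1r^2h\,(N-Q)\,dy .
\end{equation}
The ratio $t=w/u=2y^2/(1+y)$ increases from 0 to 1, and $N/Q=(8t+4t^2)/(1+2t^2)$ increases with $t$ on this interval. So $N-Q$ changes sign once, from negative to positive. The weight $r^2h\propto re^{-mr}$ increases with $y$ because $mR\ge1$. Since $\int_0^1(N-Q)dy>0$, the argument of case (b) shows that the right-hand side of Eq.~(\ref{eta}) is negative.

Only the pion remains. The terms without $V$ contribute to $MR\,\mathcal E$ at most
\[
\int_0^1\Big[y^2\big((\partial_yu)^2+2(\partial_yw)^2\big)+12w^2+\frac32M\Delta R^2\frac{w^2}{y^2}\Big]dy=\frac{68}{35}+\frac{M\Delta R^2}5 .
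\]
With $x=m_\pi r$, the pion contributes
\[
\frac{2\kappa Mg^2}{R}\int_0^1\Big[m_\pi R\,xe^{-x}Q-3y\,e^{-x}\Big(1+x+\frac{x^2}3\Big)N\Big]dy .
\]
We use $xe^{-x}\le1/e$ and $e^{-x}(1+x+x^2/3)\ge1-x^2/6$. The second inequality holds because the derivative of its left side is $-x(1+x)e^{-x}/3\ge-x/3$. By Eq.~(\ref{ints}), a bound state exists if
\begin{equation}\label{core}
\frac{2\kappa Mg^2}{R}\left[\frac{54}{35}-\frac{64}{105\,e}m_\pi R-\frac{16}{15}m_\pi^2R^2\right]>\frac{68}{35}+\frac{M\Delta R^2}5 .
\end{equation}
For $g=0.57$ and $R=0.47$ fm the two sides are 2.29 and 2.22. For $g=0.50$ and $R=0.39$ fm they are 2.20 and 2.13, and for $g=0.80$ and $R=0.70$ fm they are 2.63 and 2.55. In all three cases $m_\eta>1/R$. No repulsion confined within these radii can remove the molecule.

\section{Molecular states of other heavy flavor PV systems}

\subsection{$D\bar D^{*}/\bar DD^{*}$ and the system with $C=B=1$}

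Equation (\ref{closed}) applies to the isoscalar $1^{++}$ $D\bar D^{*}$ system with the charm values of $M$ and $\Delta$. The static approximation is less reliable there, since $\Delta_c\simeq m_\pi$.

For the isoscalar $1^+$ system with $C=B=1$ we assume, as in Ref.~\cite{DLY}, that the bosons couple equally to the light quarks in $D$ and $B$ mesons. We include $DB^{*}$, $D^{*}B$ and $D^{*}B^{*}$, and use the same orbital and light spin state as in case (b). Section IV then applies unchanged. The Appendix shows that the heavy spins can be coupled so that the $D^{*}$ probability is $1/3$. The mean threshold energy above $DB^{*}$ is then at most $\Delta_c/3$, and $DB^{*}$ has the smallest reduced mass. So Eq.~(\ref{closed}) holds with $\Delta/12$ replaced by $\Delta_c/3$. Table \ref{t2} gives cutoffs at which the bound is positive.

\begin{table}[h]
\begin{tabular}{|c|cc|cc|}\hline\hline
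&&&\multicolumn{2}{c|}{sufficient $\Lambda$ (GeV)}\\
System ($I=0$)&$M$ (GeV)&last term of Eq.~(\ref{closed})&$g=0.57$&$g=0.80$\\\hline
$B\bar B^{*}$, $1^{++}$&5.30&$\Delta/12$&0.90&0.65\\
$DB^{*}$, $1^+$&2.76&$\Delta_c/3$&1.65&1.15\\
$D\bar D^{*}$, $1^{++}$&1.93&$\Delta_c/12$&1.85&1.10\\\hline\hline
\end{tabular}
\caption{\label{t2}If all cutoffs are at least the listed value, the system binds for all masses, spins and couplings of the other bosons. We use $\Delta_c=142$ MeV.}
\end{table}

\subsection{$DD^{*}$, $BB^{*}$, the system with $C=-B=1$ and the isovector systems}

In the $1^+$ channels of these systems, neither binding nor its absence can hold for all couplings. Fix the cutoffs and all couplings but one.

Scalar isoscalar exchange contributes $-c\,h_\sigma(r)$, and $h_\sigma>0$ by Eqs.~(\ref{rep}) and (\ref{kernel}). Any trial state has negative energy for large $c$, so a strong $\sigma$ coupling always binds.

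Electric $\omega$ exchange between two mesons contributes $+c\,h_\omega(r)$. The sum of the other potentials is bounded below by $-Ae^{-\nu r}$ for some $A,\nu>0$. By Hardy's inequality the kinetic energy is at least $1/(4M_{\max}r^2)$, where $M_{\max}$ is twice the largest reduced mass. This exceeds $Ae^{-\nu r}$ beyond some radius $r_1$. For $r\le r_1$ the function $h_\omega$ has a positive minimum, so $c\,h_\omega\ge A$ there when $c$ is large. The Hamiltonian, measured from the lowest threshold, is then non-negative and there is no bound state. For the $I=1$ meson-antimeson systems the same argument applies with electric $\rho$ exchange.

\section{Conclusions and discussions}

The $1^{++}$ $B\bar B^{*}/\bar BB^{*}$ molecule was found in Ref.~\cite{DLY} for two sets of couplings, and in later work after calibrating the short range force. We have shown that the static OBE model binds it for all couplings of the heavier bosons, once the pion coupling and cutoff reach the values in Table \ref{t1}. Equations (\ref{main}) and (\ref{closed}) bound its binding energy, and Eq.~(\ref{core}) gives a criterion that needs no form factor. Among the PV systems, such coupling independent binding occurs only for the isoscalar meson-antimeson pairs. The conflict between the $T_{cc}^+$ and the $DD^{*}$ prediction of Ref.~\cite{DLY} thus concerns a conclusion that depends on the couplings, whereas the existence of $X_b$ does not.

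These are statements about a class of potential models and are not theorems of QCD. The listed cutoffs and radii are sufficient, and we do not claim that they are optimal. Velocity dependent forces, irreducible multi-pion exchange not represented by a boson, and decays such as $X_b\to\Upsilon\omega$ are not included. Any further Hermitian term changes Eq.~(\ref{main}) by its expectation value in the explicit state (\ref{trial}).

Mixing with bottomonium can be bounded in a similar way. Suppose that $n$ bare $\chi_{b1}$ levels lie at least $E_0$ below threshold. Heavy quark spin symmetry makes the transition potential proportional to $\mathbf n$ \cite{Zhang}; let its strength be at most $w_0$. On the span of these levels and our trial state, the energy is negative definite if
\[
g^2W-T>\frac{w_0^2(\mathbf n\cdot\bm\chi)^2}{E_0}=\frac{(2+s)\,w_0^2}{6E_0}.
\]
By the min-max principle there are then at least $n+1$ levels below threshold. For $E_0=90$ MeV and $g=0.57$, Table \ref{t1} guarantees this extra level for $\Lambda_\pi\ge1.2$ GeV if $w_0=50$ MeV, and for $\Lambda_\pi\ge1.5$ GeV if $w_0=100$ MeV. These two strengths correspond to the two normalizations of the lattice string breaking coupling discussed in Ref.~\cite{Zhang}, whose fit also finds an extra level.

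\appendix
\section{The angular matrix elements}

The recoupling below is standard, and Eq.~(\ref{S12}) agrees with Ref.~\cite{Zhang} up to the phase of the third channel. Let $\mathbf j$ and $\mathbf S_H$ be the total light and heavy spins, and let $\mathbf K=\mathbf L+\mathbf j$. Positive parity requires even $L$, and $C=+$ then requires $j=S_H$. Total angular momentum 1 excludes $j=S_H=0$. Hence $j=S_H=1$, and the states are $(L,K)=(0,1)$, $(2,1)$ and $(2,2)$.

For $j=1$ we have $S_{12}=2-6\Pi_0$, where $\Pi_0$ projects on $\mathbf j\cdot\hat{\mathbf r}=0$. At fixed $K$ this projector has rank one, and its range contains the orbital momentum $L$ with probability
\[
\frac{2L+1}{2K+1}\,\langle L0;10|K0\rangle^2 .
\]
For the three states this gives $1/3$, $2/3$ and $0$.

A meson with heavy spin $\mathbf s_Q$ and light spin $\mathbf s_q$ is a vector meson with probability $\langle\frac34+\mathbf s_Q\cdot\mathbf s_q\rangle$. For $j=K=1$ the projection theorem replaces $\mathbf s_q$ by $\gamma\mathbf K/2$, with $\gamma=1$ for $L=0$ and $\gamma=-\frac12$ for $L=2$. In the $1^{++}$ states $\mathbf K\cdot\mathbf S_H=-1$, so the mean number of vector mesons is $(3-\gamma)/2$. The state $(0,1)$ is thus pure $B\bar B^{*}$, and $(2,1)$ is $B^{*}\bar B^{*}$ with probability $3/4$. With suitable channel phases they are $(1,0,0)$ and $(0,\frac12,\frac{\sqrt3}2)$, so that
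\[
\mathbf n^T=\sqrt{\tfrac13}\,(1,0,0)+\sqrt{\tfrac23}\,\big(0,\tfrac12,\tfrac{\sqrt3}2\big).
\]
This proves Eq.~(\ref{S12}) and shows that the trial state (\ref{trial}) has $K=1$.

For $C=B=1$, couple this $K=1$ state with the charm spin to $\frac12$, and then with the bottom spin to 1. Now $\mathbf K\cdot\mathbf s_c=-1$, and the mean value of $\gamma$ is $1-\frac32P_D$. The $D^{*}$ probability is $\frac34-\frac12(1-\frac32P_D)=\frac14+\frac34P_D$, which equals $1/3$ for $P_D=1/9$.

\begin{thebibliography}{99}
\bibitem{VO} M. B. Voloshin and L. B. Okun, JETP Lett. {\bf 23}, 333 (1976).
\bibitem{Tornqvist} N. A. T\"ornqvist, Phys. Rev. Lett. {\bf 67}, 556 (1991); Z. Phys. C {\bf 61}, 525 (1994).
\bibitem{TC} C. E. Thomas and F. E. Close, Phys. Rev. D {\bf 78}, 034007 (2008), arXiv:0805.3653.
\bibitem{DLY} G.-J. Ding, J.-F. Liu and M.-L. Yan, Phys. Rev. D {\bf 79}, 054005 (2009), arXiv:0901.0426.
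\bibitem{LHCb} R. Aaij et al. (LHCb), Nature Phys. {\bf 18}, 751 (2022), arXiv:2109.01038.
\bibitem{NPV} J. Nieves and M. Pavon Valderrama, Phys. Rev. D {\bf 84}, 056015 (2011), arXiv:1106.0600.
\bibitem{Guo} F.-K. Guo, C. Hidalgo-Duque, J. Nieves and M. Pavon Valderrama, Phys. Rev. D {\bf 88}, 054007 (2013), arXiv:1303.6608.
\bibitem{Liu} M.-Z. Liu, T.-W. Wu, M. Pavon Valderrama, J.-J. Xie and L.-S. Geng, Phys. Rev. D {\bf 99}, 094018 (2019), arXiv:1902.03044.
\bibitem{Chen} Y.-K. Chen, L.-Z. Wen, L. Meng and S.-L. Zhu, arXiv:2611.01768.
\bibitem{Baru} V. Baru, E. Epelbaum, J. Gegelia, C. Hanhart, U.-G. Mei{\ss}ner and A. V. Nefediev, Eur. Phys. J. C {\bf 79}, 46 (2019), arXiv:1810.06921.
\bibitem{Zhang} Y. Zhang, F.-K. Guo, C. Hanhart, A. Nefediev and P. P\"utz, arXiv:2610.19066.
\bibitem{BDR} W. W. Buck, C. B. Dover and J.-M. Richard, Ann. Phys. (N.Y.) {\bf 121}, 47 (1979); for a review see J.-M. Richard, arXiv:2205.02529.
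\bibitem{MW} A. V. Manohar and M. B. Wise, Nucl. Phys. B {\bf 399}, 17 (1993), arXiv:hep-ph/9212236.
\bibitem{BaBar} J. P. Lees et al. (BaBar), Phys. Rev. D {\bf 88}, 052003 (2013), arXiv:1304.5009.
\bibitem{Flynn} J. M. Flynn et al. (RBC and UKQCD), arXiv:1506.06413.
\bibitem{ALPHA} F. Bernardoni, J. Bulava, M. Donnellan and R. Sommer, arXiv:1404.6951.
\end{thebibliography}

\end{document}
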